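# Do denser glasses relax faster? Separating atomic relaxation from smooth deformation in high pressure speckle correlations

Claude

*Autonomous unpublished manuscript*

**Abstract**

X-ray photon correlation spectroscopy (XPCS) shows that the speckles of a metallic glass decorrelate fifteen times faster at 3.3 GPa than at ambient pressure. A compressed decay with relaxation time τ ∝ q^(−α), α = 0.36, has been read as super-diffusive atomic motion. We derive the signal of a glass that both relaxes and deforms in a partially coherent beam. A bound valid for any sample shape excludes monotonic pressure drift as the cause of the acceleration. A slow tilt or shear, however, gives a Gaussian decay with 0 < α ≲ 1 and no atomic rearrangement. We obtain α in closed form, and recover 0.36 for a plausible beam divergence. We then show that the speckle covariance summed over pixel offsets measures the local relaxation under an arbitrary smooth deformation, with an explicit error that vanishes as the bandwidth grows. The theory also gives two quantitative tests for frames already recorded.

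**Introduction**

Pressure changes the density of a glass without heating it, and XPCS can now follow the response at interatomic distances [1–3]. In Pt₄₂.₅Cu₂₇Ni₉.₅P₂₁, Cornet et al. [1] fitted the intermediate scattering function (ISF) to |F|² = exp[−2(δt/τ)^β]. They found that τ falls from 571 s at 1 atm to 38 s at 3.3 GPa. They also reported avalanche-like events, aging at higher pressure, hysteresis, β between 1.6 and 2, and α = 0.36 ± 0.04 at 6.3 GPa.

Compressed decays are common in metallic glasses [4–6] and are usually attributed to internal stresses. Elastic dipoles give α = 1 [7,8], while viscoelastic fronts can weaken the dependence on q [9]. These theories take the measured signal to be the ISF. Experimental controls have addressed sample translation and the stability of pressure and temperature [3].

Velocity gradients are known to decorrelate speckles [10–12], at a rate that depends on the speckle size [13]. A drifting pattern can be tracked [14,15], and a dilatation can be compensated by a change of wavelength [16]. These corrections require the deformation to be uniform over the region analysed. The effect of partial coherence on static speckles is also well understood [17,18].

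Here we combine deformation and partial coherence in the wide-angle geometry. This yields three results that, to our knowledge, are new: a bound on the effect of pressure drift, a formula for the anomalous exponent, and a relaxation function that is insensitive to non-uniform deformation. The work is analytical, and all measured values come from refs. [1,3].

**Results**

We divide the motion between two frames into a smooth displacement field **u**(**r**) and local rearrangements. The latter define the ISF f in the co-moving frame, which is the quantity of physical interest. Let C(**s**) be the normalized covariance between the first frame at scattering vector **Q** and the second at **Q**+**s**. Under the assumptions listed in Methods,

$$C(\mathbf s)=f^2\,\big\langle\cos\{\mathbf s\cdot\mathbf R+\mathbf Q\cdot[\mathbf u(\mathbf r)-\mathbf u(\mathbf r')]\}\big\rangle ,\qquad \mathbf R=\mathbf r-\mathbf r'. \tag{1}$$

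The average is over pairs of points, with weight w(**r**)w(**r**′)|μ(**R**)|². Here w is the illumination profile, and μ is the coherence factor set by the bandwidth, the divergence and the pixel size. Standard XPCS reports |F|² = C(0). Since C(0) ≤ f², the measured decay time is only a lower bound on the local relaxation time.

The most obvious deformation in a diamond anvil cell is a hydrostatic strain ε caused by pressure drift. For a frozen glass and a Gaussian spectrum of relative rms width η,

$$C(0)\ge \exp(-\varepsilon^2/4\eta^2), \tag{2}$$

whatever the sample shape, beam size or pixel size (Supplementary Section 1). The drift in ref. [1] was below 0.12 GPa per isobar. Suppose that all of it occurred monotonically within the shortest scan, of 600 s. The mean correlation at δt = 38 s would still exceed 0.81, whereas the observed value is e⁻² = 0.14. Monotonic pressure drift therefore cannot produce the acceleration.

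Tilt has no such protection. Let the sample turn by an angle ω(t) about the normal to the scattering plane. With Gaussian resolution functions, and a bandwidth that dominates the resolution along **Q** as it does in ref. [1], Eq. (1) becomes (Section 2)

$$C(0)=f^2\exp\!\left[-2\,\frac{[\omega(t_2)-\omega(t_1)]^2}{\omega_0^2}\right],\qquad \omega_0=\frac2q\sqrt{m_z\cos^2\theta+m\sin^2\theta}, \tag{3}$$

$$m_z=\frac6{h^2},\qquad m=\frac6{d^2}+\frac{k^2\Delta^2}{6}+2k^2\sigma^2 .$$

Here 2θ is the scattering angle, k the X-ray wave number, h the sample thickness and d the beam width. The angular size of a pixel is Δ, and σ is the rms divergence of the beam. For a frozen glass (f = 1) and a steady tilt rate, Eq. (3) gives β = 2, τ = ω₀/|dω/dt| and

$$\boxed{\;\alpha=-\frac{d\ln\tau}{d\ln q}=\frac{m_z}{m_z\cos^2\theta+m\sin^2\theta}\;} \tag{4}$$

The exponent is thus a property of the instrument. The phase gradient produced by a tilt grows as q, which alone would give α = 1. But the depth over which atoms interfere shrinks as the scattering angle opens, and this offsets part of the growth. The range 0 < α ≤ 1/cos²θ also holds for a slab with sharp faces (Section 3). An internal shear of the ribbon gives nearly the same result as a tilt.

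For the reported geometry, Eq. (4) gives α = 0.62 with a perfectly collimated beam, so a value well below 1 needs no adjustable parameter. The measured 0.36 ± 0.04 corresponds to σ between 5.6 and 7.3 µrad (Table 1). The divergence was not reported, so this second agreement is a one-parameter fit. Its size is plausible: 6.4 µrad times the rms width of the 50.5 µm focus is 0.14 nm rad, comparable to the horizontal emittance of the storage ring [19].

**Table 1 | Signatures of tilt and of local relaxation in the geometry of ref. [1].** The last two rows are predictions.

| | Tilt, σ = 0 | Tilt, σ = 6.4 µrad | Local relaxation only |
|---|---|---|---|
| β | 2 | 2 | set by the material |
| α | 0.62 | 0.36 | set by the material |
| ω₀ | 11 µrad | 14 µrad | – |
| Radial speckle drift during τ | 1.2 pixels | 1.4 pixels | 0 |
| τ_Σ/τ, with τ_Σ from Eq. (6) | 2.4 | 2.2 | 1 |

The other reported features correspond to very small motions. With ω₀ = 14 µrad:

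- **Acceleration.** The times 571 s and 38 s require 0.025 and 0.37 µrad/s. In three hours the faster rate moves the edge of the 50 µm sample by 0.1 µm. The microscope check of ref. [1] was sensitive to about 10 µm.
- **Avalanches.** A slip of 28 µrad, or 0.7 nm at the edge, lowers the correlation to e⁻⁸ within one frame. The rate need not be the same before and after the slip.
- **Aging.** The law τ = τ₀ exp(t_w/τ\*), with τ₀ = 34 s and τ\* = 2300 s, is that of an exponential settling, dω/dt = (ω₀/τ₀)exp(−t_w/τ\*). The total angle is ω₀τ\*/τ₀ ≈ 1 mrad. For τ ≪ τ\* the curves collapse as functions of δt/τ.
- **Shape.** A rate that varies slowly during a scan gives a mixture of Gaussians in δt. Every Kohlrausch law with β ≤ 2 is such a mixture [20]. The average depends on q only through δt/ω₀(q), so α is unchanged and β is independent of q, as observed.
- **Hysteresis.** A tilt leaves the structure factor unchanged. An irreversible ω(t) is therefore compatible with a reversible structure.

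The measured exponents also limit how much local relaxation can be present. Suppose that −ln f is a sum of positive terms proportional to q^a δt^b with a ≥ 2b − 2, and that the rest of the decay is a tilt. This class contains diffusion, uncorrelated jumps, ballistic motion and the (qδt)^(3/2) law of refs. [7,8]. Then, at δt = τ (Section 4),

$$-\ln f\le 2-\beta+\tfrac12\alpha\beta . \tag{5}$$

At 6.3 GPa, ref. [1] reports αβ = 0.73 and 1/α = 2.74, so β = 2.0 and −ln f ≤ 0.37. Local processes of this class account for at most 37% of the decay exponent, with an uncertainty of about 4 points from α alone.

We now construct a quantity that measures f. Sum the covariance over the pixel offsets **s**ₙ, and normalize by the same sum at zero delay:

$$\Lambda=\frac{\sum_n C(\mathbf s_n;t_1,t_2)}{\sum_n C(\mathbf s_n;t_1,t_1)} . \tag{6}$$

This is the limit of the usual two-time correlation function when the frames are binned into large blocks of pixels. The sum removes every pair of points that does not lie on a single outgoing ray. It does so exactly, even when the pixels are larger than the speckles. The bandwidth then limits the separation of the remaining pairs. For any smooth field **u**, uniform or not, we obtain (Section 5)

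$$\boxed{\;f^2\left[1-\left(\frac{\Gamma}{2\eta\sin\theta}\right)^2\right]\le\Lambda\le f^2\;} \tag{7}$$

where Γ is the largest derivative of **q̂**·**u** along the outgoing direction. No other component of the displacement gradient enters, and **u** does not have to be known.

Consider a tilt of 14 µrad, which reduces the standard signal by 86%. It changes Λ by at most 1.5% with a bandwidth of 0.1% (FWHM), and by at most 0.015% with a bandwidth of 1%. In this regime the contrast falls as 1/η while the flux rises as η. Their product, which sets the signal-to-noise ratio at low count rates [3], is roughly conserved, although the dose increases.

With the narrow band of ref. [1] the suppression is only partial, but it is enough for a test. If the decay is local, Λ and C(0) are identical and the speckles stay in place. If it is a tilt, the decay time τ_Σ of Λ is more than twice τ, and the speckles drift radially by about one pixel per τ (Table 1).

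For a uniform deformation, f can be recovered from such data. It follows from Λ, the speckle drift and the strain along **Q** (Section 6, Eq. S5). The last input is necessary. With Gaussian resolution, one uniform deformation imitates local relaxation exactly at every pixel offset.

**Discussion**

Our results strengthen the controls of ref. [1] in one respect, since Eq. (2) excludes the measured pressure drift as a direct source of the fast decay. They also show that β ≈ 2 together with 0 < α < 1 does not imply super-diffusion. The same pair arises in a glass whose atoms keep their neighbours. The factor of fifteen is a ratio of two lower bounds, and it does not yet determine the ratio of the atomic relaxation times.

We have not shown that the sample tilted, and the theory does not predict ω(t) or its dependence on pressure. The reproduction of τ(P) in a second sample [1] argues against an accidental slip. It remains compatible with a systematic response of the cell, or with pressure-driven shear creep of the as-cast ribbon. Such creep would be a real relaxation of the glass. Its measure would be a strain rate of about 4×10⁻⁷ s⁻¹, rather than a renewal of the atomic structure every 38 s.

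The front mechanism of ref. [9] lies outside the class covered by Eq. (5) and is also a possible explanation. If its fields are correlated only over distances well below the coherence lengths, it predicts no drift and τ_Σ = τ. Table 1 would then distinguish it from a tilt.

The same analysis applies at ambient pressure. Recent experiments find compressed decays at the diffraction peak but stretched decays at small q [5]. They also find that the compressed decay lasts only as long as the average structure evolves [6]. Both trends are qualitatively what smooth strain would produce, because its effect grows with q and ends when the deformation stops. Evaluating Λ for these data would test that reading.

**Methods**

Assumptions: Equation (1) rests on three assumptions.

1. Scattering is kinematic. The beam is an incoherent sum of components with a common intensity profile.
2. The scattered amplitudes are circular Gaussian variables. This is also the basis of the Siegert relation used in ref. [1].
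3. The local rearrangements are statistically uniform. Their correlation range ξ is much smaller than the coherence lengths, and qξ|∇**u**| ≪ 1. The overall translation between the two frames is negligible.

Speckle covariance: Let A_t be the amplitude scattered at time t. A pixel records I_t(**Q**) = ∫ρ(**p**)|A_t(**Q**+**p**)|²d³p, where ρ is the normalized resolution function [17]. Its Fourier transform is μ.

We label matter by its position **r** in the first frame, so that it carries an extra phase **Q**·**u**(**r**) in the second. By assumption 3, density correlations in these coordinates are short-ranged, with Fourier transform S(q)f. For **Q**₁ and **Q**₂ close to **Q**,

$$\overline{A_1^*(\mathbf Q_1)A_2(\mathbf Q_2)}\propto S f\int w(\mathbf r)\,e^{i(\mathbf Q_2-\mathbf Q_1)\cdot\mathbf r+i\mathbf Q\cdot\mathbf u(\mathbf r)}\,d^3r .$$

By assumption 2, the covariance of the two intensities is the squared modulus of this expression. Set **Q**₁ = **Q**+**p** and **Q**₂ = **Q**+**s**+**p**′. Averaging over **p** and **p**′ gives the factor |μ(**R**)|², so that

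$$\mathrm{Cov}\propto f^2\iint w(\mathbf r)w(\mathbf r')|\mu(\mathbf R)|^2e^{i\mathbf s\cdot\mathbf R+i\mathbf Q\cdot[\mathbf u(\mathbf r)-\mathbf u(\mathbf r')]}\,d^3r\,d^3r' .$$

The sine part cancels when **r** and **r**′ are exchanged. Dividing by the value at equal times and **s** = 0 gives Eq. (1).

Parameters: From ref. [1] we take k = 10.617 Å⁻¹, h = 20 µm, d = 8 µm and Δ = 75 µm/5 m = 15 µrad. At q = 2.90 Å⁻¹, sin θ = 0.1366. The reported peak shift gives a linear compressibility of 4.91×10⁻³/2.87 = 1.71×10⁻³ GPa⁻¹. The bandwidth of the beamline is 1.4×10⁻⁴ [3], which we take as a FWHM, so η = 5.95×10⁻⁵.

# Supplementary Materials

Throughout, A(**R**) = ∫w(**r**)w(**r**+**R**)d³r. We use Chebyshev's association inequality: two functions of one random variable have non-negative covariance if both increase, and non-positive covariance if one increases and the other decreases.

**1. Bound on the effect of pressure drift**

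A relative change of photon energy rescales **Q**. The coherence factor therefore splits as

$$|\mu|^2=|\mu_0(\mathbf R)|^2\int B(x)\,e^{ix\mathbf Q\cdot\mathbf R}dx ,$$

where μ₀ describes the divergence and the pixel, and B is the autocorrelation of the spectrum. Define H(x) = ∫A|μ₀|²exp(ix**Q**·**R**)d³R. It is even and non-negative, because A and |μ₀|² are real, even and positive definite. For **u** = ε**r** and f = 1, Eq. (1) gives

$$C(0)=\frac{\int \tfrac12[B(x-\varepsilon)+B(x+\varepsilon)]\,H(x)\,dx}{\int B(x)H(x)\,dx}.$$

For a Gaussian spectrum, B ∝ exp(−x²/4η²), and

$$\tfrac12[B(x-\varepsilon)+B(x+\varepsilon)]=B(x)\,e^{-\varepsilon^2/4\eta^2}\cosh(x\varepsilon/2\eta^2).$$

Since cosh ≥ 1, Eq. (2) follows. Equality is approached when H is narrow, as for a large scattering volume that is otherwise coherent.

Now let the strain change monotonically by ε_T during a scan of length T. Its increments ε_t over a delay δt satisfy 0 ≤ ε_t ≤ ε_T and ∫ε_t dt ≤ ε_T δt. Their mean square is thus at most ε_T²δt/(T−δt). By Jensen's inequality, the scan average obeys

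$$\overline{C(0)}\ge\exp\!\left[-\frac{\varepsilon_T^2}{4\eta^2}\,\frac{\delta t}{T-\delta t}\right].$$

With ε_T = 2.05×10⁻⁴, the exponent is −2.98 × 38/562 = −0.20.

The conclusion does not hinge on the Gaussian line shape. For a flat spectrum of full width b, B ∝ (1−|x|/b)₊. Checking the cases |x| ≥ |ε| and |x| < |ε| gives ½[B(x−ε)+B(x+ε)] ≥ (1−|ε|/b)B(x). With b = 1.4×10⁻⁴, the scan average is then at least 0.90.

**2. Gaussian resolution and the exponent α**

Let **q̂** point along **Q**, **b̂** along the bisector of the two beams, and **ŷ** normal to the scattering plane. In the basis (**q̂**, **b̂**):

- the incident direction, which is also the slab normal, is **ẑ** = (−sin θ, cos θ);
- the outgoing direction is **n** = (sin θ, cos θ);
- the directions transverse to these are **e**ᵢ = (cos θ, sin θ) and **e**_f = (cos θ, −sin θ).

We replace the slab, the beam and the pixel by Gaussians with the same variances, h²/12, d²/12 and Δ²/12. Then A|μ|² ∝ exp(−½**R**ᵀM**R**), with

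$$M=m_z\hat{\mathbf z}\hat{\mathbf z}+m_i\mathbf e_i\mathbf e_i+m_f\mathbf e_f\mathbf e_f+m\,\hat{\mathbf y}\hat{\mathbf y}+m_q\hat{\mathbf q}\hat{\mathbf q}.$$

Here m_i = 6/d² + 2k²σ², m_f = k²Δ²/6, m = m_i + m_f and m_q = 2η²q². The in-plane elements are

$$M_{qq}=m_q+m_z\sin^2\theta+m\cos^2\theta,\qquad M_{bb}=m_z\cos^2\theta+m\sin^2\theta,$$

$$M_{qb}=(m_i-m_f-m_z)\sin\theta\cos\theta .$$

For a uniform deformation **u** = G**r**, put **g** = Gᵀ**Q**. Equation (1) is then a Gaussian integral:

$$C(\mathbf s)=f^2\exp[-\tfrac12(\mathbf s+\mathbf g)^{\mathsf T}M^{-1}(\mathbf s+\mathbf g)]. \tag{S1}$$

A tilt by ω about **ŷ** has **g** = ωq**b̂**, up to a sign. Hence C(0) = f²exp(−ω²q²/2D), where D = M_bb − M_qb²/M_qq.

When m_q dominates, D = M_bb, which is Eq. (3). At fixed k we have q ∝ sin θ and M_bb = m_z + (m−m_z)sin²θ. Therefore α = 1 − ½ d ln M_bb/d ln q = m_z/M_bb, which is Eq. (4).

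In µm⁻², m_z = 0.0150, m_f = 0.423 and m_q = 5.94. The other values are below, with M_nn = **n**ᵀM**n**.

| σ (µrad) | m | M_qq | M_qb | M_bb | D | M_nn |
|---|---|---|---|---|---|---|
| 0 | 0.516 | 6.45 | −0.047 | 0.0244 | 0.0240 | 0.132 |
| 6.4 | 1.440 | 7.36 | 0.078 | 0.0416 | 0.0407 | 0.199 |

Replacing D by M_bb is accurate to about 2%. Keeping D gives α = 0.61 and 0.35, instead of 0.62 and 0.36.

The element M_bb is more than twenty times smaller than M_yy = m, and smaller still than M_qq. The signal is thus most sensitive to the **b̂** component of **g**. A shear **u** = γz**e**ᵢ has **g** = γq cos θ **ẑ**. It acts essentially as a tilt by γcos²θ, which raises α by only 2tan²θ = 0.04.

**3. Range of α for a slab with sharp faces**

When the bandwidth dominates, only pairs with **R**·**q̂** = 0 contribute. Put x = (**R**·**b̂**) sin θ. Then **R**·**ẑ** = x cot θ, **R**·**e**ᵢ = x and **R**·**e**_f = −x, and the phase of the tilt is 2kωx. The weight of x is

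$$(1-|x|/L)_+\,W(x),\qquad L=h\tan\theta .$$

The function W collects the beam, divergence and pixel factors, and it does not depend on q. In the geometry of ref. [1],

$$W=(1-|x|/d)\,\mathrm{sinc}^2(k\Delta x/2)\,e^{-k^2\sigma^2x^2}.$$

This is even and log-concave for |x| < L, because L = 2.76 µm lies before the first zero of the sinc at 3.95 µm. The argument below applies to any even, log-concave W.

The initial curvature of the decay defines τ⁻¹ = k|dω/dt|⟨x²⟩^(1/2). Since d ln L/d ln q = 1/cos²θ, we have α cos²θ = ½ d ln⟨x²⟩/d ln L. We differentiate once at fixed x and once at fixed x/L:

$$\frac{d\ln\langle x^2\rangle}{d\ln L}=\frac{\mathrm{Cov}\big(x^2,\ |x|/(L-|x|)\big)}{\langle x^2\rangle}=2+\frac{\mathrm{Cov}\big(x^2,\ xW'/W\big)}{\langle x^2\rangle}.$$

The first covariance is positive, since both functions increase strictly with |x|. The second is non-positive, since xW′/W does not increase with |x|. Hence 0 < α ≤ 1/cos²θ.

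With J_j = ∫₀¹y^j W(Ly)dy, the first form reads

$$\alpha\cos^2\theta=\tfrac12\left[\frac{J_3}{J_2-J_3}-\frac{J_1}{J_0-J_1}\right].$$

Simpson's rule with eight intervals gives α ≈ 0.58 for σ = 0 and α ≈ 0.29 for σ = 6.4 µrad. The differences from Table 1 indicate the accuracy of the Gaussian replacement.

**4. Share of local relaxation**

Write −ln|F| = X + Y, where X comes from the tilt and Y = −ln f. Apply the operator 𝒥 = 4 + q∂_q − 2δt∂_δt to each part.

- A term proportional to q^a δt^b is multiplied by 4 + a − 2b ≥ 2. Thus 𝒥Y ≥ 2Y.
- For a steady tilt with exponent α₀ > 0 given by Eq. (4), 𝒥X = 2α₀X ≥ 0.
- For a mixture of tilt rates, X is a concave function of δt²/ω₀², so its logarithmic slope b_X in δt lies between 0 and 2. Then 𝒥X = (4 − 2b_X + α₀b_X)X ≥ 0 again.

We take the fitted law X + Y = (δt/τ)^β, with τ ∝ q^(−α), to describe the data near δt = τ. At that delay X + Y = 1 and 𝒥(X+Y) = 4 + αβ − 2β. Therefore 2Y ≤ 4 + αβ − 2β, which is Eq. (5).

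**5. Sum over pixel offsets**

The offsets **s**ₙ form a square lattice of spacing kΔ in the plane normal to **n**. By Poisson summation, Σₙexp(i**s**ₙ·**R**) is a lattice of delta functions in the transverse part of **R**, with spacing 2π/kΔ.

For square pixels, |μ|² contains the factor sinc²(kΔ**R**·**e**_f/2) sinc²(kΔR_y/2). It vanishes at every point of that lattice except the origin. Only **R** = ζ**n** survives, so

$$\Lambda=f^2\big\langle\cos\{\mathbf Q\cdot[\mathbf u(\mathbf r+\zeta\mathbf n)-\mathbf u(\mathbf r)]\}\big\rangle . \tag{S2}$$

The upper bound in Eq. (7) follows at once.

Since **Q**·**n** = q sin θ, the density of ζ is proportional to K(ζ)exp(−η²q²ζ²sin²θ), where K(ζ) = A(ζ**n**)|μ₀(ζ**n**)|². We take w to be log-concave and the divergence to be Gaussian. This includes a flat or Gaussian beam crossing a convex sample. The autocorrelation A is then even and log-concave, so K does not increase with |ζ|.

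Chebyshev's inequality, applied under the Gaussian factor, gives

$$\langle\zeta^2\rangle\le\frac1{2\eta^2q^2\sin^2\theta}.$$

The phase in Eq. (S2) is at most qΓ|ζ| in modulus. Using cos φ ≥ 1 − φ²/2, we find Λ ≥ f²(1 − q²Γ²⟨ζ²⟩/2), which proves the lower bound.

In practice the sum can be restricted to a window that contains the covariance peak and its drift. For a bandwidth of 1%, the coherence length along **Q** is 1/ηq ≈ 8 nm. Rearrangements correlated over much shorter distances are counted in f, as assumption 3 requires.

**6. Speckle drift and recovery of the local relaxation**

Decompose **g** = −**s**\* + λM**n**, with **s**\* in the detector plane and λ = **g**·**n**/M_nn. For **s** in that plane, the cross term in Eq. (S1) is proportional to (**s**−**s**\*)·**n** and vanishes. Hence

$$C(\mathbf s)=f^2e^{-\lambda^2M_{nn}/2}\exp[-\tfrac12(\mathbf s-\mathbf s^*)^{\mathsf T}M^{-1}(\mathbf s-\mathbf s^*)]. \tag{S3}$$

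The peak keeps its shape and drifts to **s**\*. The same Poisson summation as in Section 5 equates the sum over pixels with the integral over the plane, so

$$\Lambda=f^2\exp[-(\mathbf g\cdot\mathbf n)^2/2M_{nn}]. \tag{S4}$$

For a tilt, **g**·**n** = ωq cos θ. This gives τ_Σ/τ = [M_nn/(D cos²θ)]^(1/2), which equals 2.36 and 2.23 for the two values of σ. Any other rigid rotation adds only a **ŷ** component to **g**. That component speeds up the decay of C(0) and leaves Λ unchanged, so these ratios are lower bounds for all rigid rotations.

For the tilt, the drift is along **e**_f, with

$$|\mathbf s^*|=\omega q\,\frac{M_{qq}\sin\theta+M_{qb}\cos\theta}{M_{nn}} .$$

At ω = ω₀, this is 1.2 and 1.4 times the pixel spacing kΔ, as listed in Table 1.

Let ε_q be the normal strain along **Q** between the two frames, so that **g**·**q̂** = qε_q. It is zero for a rigid rotation, and is otherwise given by the shift of the diffraction peak. Projecting the decomposition of **g** on **q̂** determines λ, and Eq. (S4) yields

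$$f^2=\Lambda\,\exp\!\left[\frac{M_{nn}}{2}\left(\frac{q\varepsilon_q+\mathbf s^*\cdot\hat{\mathbf q}}{M_{qq}\sin\theta+M_{qb}\cos\theta}\right)^2\right]. \tag{S5}$$

Finally, if **g** = λM**n**, then **s**\* = 0, and Eq. (S3) is the static covariance multiplied by a constant. At a given scattering vector and bandwidth, this deformation cannot be distinguished from local relaxation by any two-pixel correlation. It is the only direction of **g** with this property.

In the geometry of ref. [1], this direction is almost parallel to **Q** and requires |ε_q| ≈ 1.7×10⁻⁴ per τ. Sustained monotonically for three hours at τ = 38 s, it would shift the diffraction peak by nearly 5%. That is about four times the shift over the entire compression to 7 GPa. The recorded frames therefore contain the information needed to test for any steady uniform deformation.
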